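\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tropical intersection products by sorting coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allermann \cite{A12} showed that the diagonal of the tropical linear space
$L^n_k=\max\{0,x_1,\ldots,x_n\}^{n-k}\cdot\RR^n$ is a sum of products of
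Cartier divisors on $L^n_k\times L^n_k$, and deduced that cycles on smooth
tropical varieties can be intersected. We give a short proof, in which the
diagonal is cut out by the $k$ smallest of the numbers
$\max\{x_1,y_1\},\ldots,\max\{x_n,y_n\}$. Unlike the later constructions of
Shaw \cite{S13} and Fran\c{c}ois and Rau \cite{FR13}, it uses no matroids and
no modifications, and no intermediate intersection product has to be computed.
We then derive the intersection product and the pull-back of cycles on smooth
varieties. The only prerequisite is the calculus of rational functions and
cycles from \cite{AR10}.
\end{abstract}

\maketitle

\section{Diagonals and intersection products on tropical linear spaces}
\label{sec-linear}

The aim of this section is to cut out the diagonal of $L^n_k\times L^n_k$ by $k$
rational functions. The idea is that near a point off the diagonal we can subtract
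a linear function from all of them so that their zero sets cover
$L^n_k\times L^n_k$. This forces their intersection product to vanish there. What
remains is to find the weight at a general point of the diagonal, where $L^n_k$
looks like $\RR^k$.

We first list what we use from \cite{AR10}. A \emph{cycle} is a balanced rational
polyhedral complex of pure dimension with integer weights, up to refinement. A
\emph{rational function} is a continuous, piecewise integer affine function, and a
Cartier divisor is given locally by rational functions. A rational function
$\varphi$ and a cycle $Z$ yield a cycle $\varphi\cdot Z$ of dimension $\dim Z-1$
with support in $|Z|$, subject to the following rules:
\begin{itemize}
\item[(R1)] The product is bilinear, and
  $\varphi\cdot\psi\cdot Z=\psi\cdot\varphi\cdot Z$ \cite[sections 3 and 6]{AR10}.
\item[(R2)] Near a point $p$, the cycle $\varphi\cdot Z$ depends only on $Z$ and
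  $\varphi|_{|Z|}$ near $p$. It is zero near $p$ if $\varphi$ agrees with an integer
  affine function on $|Z|$ near $p$ \cite[sections 3 and 6]{AR10}.
\item[(R3)] $(\varphi\cdot Z)\times Z'=\pi^*\varphi\cdot(Z\times Z')$, where $\pi$
  is the first projection \cite[lemma 9.6]{AR10}.
\item[(R4)] $f_*(f^*\varphi\cdot Z)=\varphi\cdot f_*Z$ for every morphism $f$
  \cite[proposition 7.7]{AR10}.
\item[(R5)] If $t_1,\ldots,t_N$ are lattice coordinates on $\RR^N$, centred at any
  point, then $\max\{0,t_1\}\cdots\max\{0,t_c\}\cdot\RR^N$ is the affine subspace
  $\{t_1=\ldots=t_c=0\}$ with weight one. This follows from
  $\max\{0,t\}\cdot\RR=\{0\}$ and (R3).
\end{itemize}
These rules are local (in (R4), on the target of $f$). So they also apply to
\emph{cycles in an open set} $U\subseteq|X|$, where $X$ is a cycle, i.e.\ to weighted
polyhedral complexes in $U$ that are balanced at all points of $U$. We write $U$
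also for the restriction of $X$ to $U$. The \emph{diagonal} $\triangle_Z$ of a
cycle $Z$ is its image under $x\mapsto(x,x)$.

\begin{definition}[Tropical linear spaces]
Let $0\leq k\leq n$, let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$ and put
$e_0:=-e_1-\ldots-e_n$. The cycle $L^n_k=\max\{0,x_1,\ldots,x_n\}^{n-k}\cdot\RR^n$
is the fan with maximal cones $\sigma_I:=\sum_{i\in I}\RR_{\geq0}\cdot(-e_i)$, for
$I\subseteq\{0,\ldots,n\}$ and $|I|=k$, all of weight one
\cite[example 3.9]{AR10}. We always set $x_0:=0$. Then $x\in|L^n_k|$ if and only if
\emph{at most $k$ of the numbers $x_0,\ldots,x_n$ are smaller than their maximum}.
In the relative interior of $\sigma_I$ these are the $x_i$ with $i\in I$.
\end{definition}

\begin{definition}[Sorted maxima]
For $(x,y)\in\RR^n\times\RR^n$ let $\mu_1(x,y)\leq\ldots\leq\mu_n(x,y)$ be the
numbers $\max\{x_1,y_1\},\ldots,\max\{x_n,y_n\}$ in increasing order. Explicitly,
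$$\mu_j(x,y)=\min_{J\subseteq\{1,\ldots,n\},\ |J|=j}\ \max_{i\in J}\ \max\{x_i,y_i\}.$$
Thus $\mu_j$ is a rational function on $\RR^n\times\RR^n$, symmetric in $x$ and $y$.
\end{definition}

We need two lemmas. The first is a variant of \cite[lemma 1.4]{A12}, and it is
also familiar from the theory of piecewise polynomials \cite{E12,F13}. It has a
direct proof:

\begin{lemma}\label{lem-cover}
Let $Z$ be a cycle in an open set and let $\varphi_1,\ldots,\varphi_r$ be rational
functions whose zero sets cover $|Z|$. Then $\varphi_1\cdots\varphi_r\cdot Z=0$.
\end{lemma}
\begin{proof}
For $r=0$ the assumption says that $|Z|$ is empty. Let $r>0$. By (R2), the support
of $\varphi_r\cdot Z$ lies in the closure of $\{p\in|Z|:\varphi_r(p)\neq0\}$. The
zero sets of $\varphi_1,\ldots,\varphi_{r-1}$ cover this set and, being closed,
also its closure. Now apply induction to $\varphi_r\cdot Z$.
\end{proof}

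\begin{lemma}\label{lem-sort}
If $x,y\in|L^n_k|$ and $x_i>y_i$, then $x_i$ is one of the numbers
$\mu_1(x,y),\ldots,\mu_k(x,y)$.
\end{lemma}
\begin{proof}
Suppose not. As $x_i=\max\{x_i,y_i\}$, there is then a set
$J\subseteq\{1,\ldots,n\}\setminus\{i\}$ of $k$ indices with $x_j,y_j<x_i$ for all
$j\in J$. The $x_j$ with $j\in J$ are already $k$ non-maximal entries of $x$, so
all other entries are maximal. In particular $x_i=x_0=0$. But then $y_j<0=y_0$ for
the $k+1$ indices $j\in J\cup\{i\}$, which contradicts $y\in|L^n_k|$.
\end{proof}

This suffices for the main result:

\begin{theorem}\label{thm-diagonal}
Let $L=L^n_k$.
\begin{enumerate}
\item For every cycle $Z$ in an open subset of $|L\times L|$, the support of
  $\mu_1\cdots\mu_k\cdot Z$ is contained in the diagonal.
\item We have $\mu_1\cdots\mu_k\cdot(L\times L)=\triangle_L$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): The open sets $\{x_i>y_i\}$ and $\{y_i>x_i\}$ cover the complement of the
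diagonal, so by symmetry we may restrict $Z$ to $\{x_i>y_i\}$. There the zero sets
of $\mu_1-x_i,\ldots,\mu_k-x_i$ cover $|Z|$ by lemma \ref{lem-sort}. Since $x_i$ is
linear, lemma \ref{lem-cover} gives
$$\mu_1\cdots\mu_k\cdot Z=(\mu_1-x_i)\cdots(\mu_k-x_i)\cdot Z=0.$$

(b): By (a), both sides are $k$-dimensional cycles with support in
$|\triangle_L|$. Hence it is enough to compare them near $(p,p)$, where $p$ lies in
the relative interior of a maximal cone $\sigma_I$ and avoids all hyperplanes
$\{x_i=x_j\}$ that do not contain $\sigma_I$. Permuting the coordinates preserves
$L$ and the $\mu_j$, so we may assume $p_1\leq\ldots\leq p_n$. Then $I$ is
$\{1,\ldots,k\}$ or $\{0,\ldots,k-1\}$, and near $p$ the cycle $L$ is the subspace
$$\{x_{k+1}=\ldots=x_n=0\}\qquad\text{or}\qquad\{x_k=\ldots=x_n\},$$
respectively. On either subspace $x_1,\ldots,x_k$ are lattice coordinates. By the
choice of $p$, all $x\in|L|$ near $p$ satisfy $x_1\leq\ldots\leq x_n$. So on
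$|L\times L|$ near $(p,p)$ we have
$$\mu_j=\max\{x_j,y_j\}=y_j+\max\{0,x_j-y_j\}.$$
By (R5), these functions for $j=1,\ldots,k$ cut out the diagonal with weight one.
\end{proof}

\begin{remark}\label{rem-earlier}
Part (b) gives the representation of the diagonal asserted in
\cite[theorem 1.8 and corollary 1.11]{A12}, with a single product in place of a sum
(see also remark \ref{rem-fan}). The proof in \cite{A12} consists of a case analysis
on a subdivision of $\RR^n\times\RR^n$ and a recursive rewriting of the resulting
product.

The closest earlier work is \cite[corollary 4.2]{FR13}, where a single product was
first obtained, for all matroid fans. There the diagonal is joined to the Cartesian
square by a chain of matroid quotients, and each step is identified as the divisor
of a modification, following an observation of Shaw \cite{S13}. The analogue of (a)
is deduced from the local irreducibility of the intermediate fans
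\cite[lemma 4.4]{FR13}. To reach $L^n_k$ one then divides out a lineality space, or
uses parallel connections as in \cite[section 2]{R20}. Our functions arise from
those of \cite[section 2.3]{R20} if one replaces $\rk F+\rk G-\rk(F\cup G)$ by
$\rk(F\cap G)$ for pairs of flats $F,G$. Lemmas \ref{lem-cover} and \ref{lem-sort}
take the place of all the steps just described.
\end{remark}

\begin{notation}
A \emph{model} is a cycle $M=L^{n_1}_{k_1}\times\ldots\times L^{n_r}_{k_r}$ in
$\RR^N$, where $N=n_1+\ldots+n_r$. The $s$-th factor provides functions
$\mu_1,\ldots,\mu_{k_s}$, which we pull back to $\RR^N\times\RR^N$. We write
$\mu_M\cdot Z$, or $\mu_M(x,y)\cdot Z$, for the intersection of a cycle $Z$ with all
these $\dim M$ functions.
\end{notation}

\begin{corollary}\label{cor-models}
Let $M$ be a model. Then $\mu_M\cdot(M\times M)=\triangle_M$, and $\mu_M\cdot Z$ is
supported on the diagonal for every cycle $Z$ in an open subset of $|M\times M|$.
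\end{corollary}
\begin{proof}
The equation follows from theorem \ref{thm-diagonal} (b) and (R3). On
$\{x_i\neq y_i\}$, the proof of theorem \ref{thm-diagonal} (a) shows that we get zero
already by intersecting $Z$ with the functions of the factor to which the $i$-th
coordinate belongs.
\end{proof}

As in \cite[section 9]{AR10} and \cite{A12}, we now intersect cycles by reduction to
the diagonal:

\begin{definition}[Intersection products]\label{def-product}
Let $M$ be a model and let $C,D$ be cycles in an open set $U\subseteq|M|$. By
corollary \ref{cor-models} there is a unique cycle $C\cdot D$ in $U$ with
$$\triangle_{C\cdot D}=\mu_M\cdot(C\times D).$$
It has dimension $\dim C+\dim D-\dim M$ and support in $|C|\cap|D|$, and its
formation commutes with restriction to smaller open sets.
\end{definition}

\begin{proposition}\label{prop-rules}
For cycles $C,D,E$ in $U$ and a Cartier divisor $\varphi$ on $U$ we have:
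\begin{enumerate}
\item $C\cdot D$ is bilinear in $C$ and $D$, and $C\cdot D=D\cdot C$,
\item $(\varphi\cdot C)\cdot D=\varphi\cdot(C\cdot D)$,
\item $(C\cdot D)\cdot E=C\cdot(D\cdot E)$,
\item $D\cdot U=D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a): This follows from (R1) and the symmetry of the functions $\mu_j$.

(b): By (R3) and (R1),
$\mu_M\cdot((\varphi\cdot C)\times D)=\varphi(x)\cdot\triangle_{C\cdot D}
=\triangle_{\varphi\cdot(C\cdot D)}$.

(c): Consider the cycle $\mu_M(x,y)\cdot\mu_M(y,z)\cdot(C\times D\times E)$. If we
apply $\mu_M(x,y)$ first we get $\triangle_{C\cdot D}\times E$, and $\mu_M(y,z)$
turns this into the image of $(C\cdot D)\cdot E$ under $x\mapsto(x,x,x)$. In the
other order we get the image of $C\cdot(D\cdot E)$. The two agree by (R1).

(d): Let $\pi:\RR^N\times\RR^N\to\RR^N$ be the first projection. Our functions are
defined on all of $\RR^N\times\RR^N$, so for every cycle $Z$ in $\RR^N$ we can form
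$$T(Z):=\pi_*\big(\mu_M\cdot(Z\times M)\big).$$
This is a cycle of the same dimension as $Z$. In particular
$T(\RR^N)=c\cdot\RR^N$ for an integer $c$, by the balancing condition. By (R1),
(R3) and (R4) we have $T(\psi\cdot Z)=\psi\cdot T(Z)$ for all rational functions
$\psi$ on $\RR^N$. Hence $T(Z)=c\cdot Z$ whenever $Z$ is cut out of $\RR^N$ by
rational functions. This applies to $M$, and $T(M)=M$ by corollary
\ref{cor-models}, so $c=1$. By (R5) it also applies to every affine subspace $A$
with rational direction, so $T(A)=A$.

Now $D\cdot U$ has the dimension of $D$ and support in $|D|$. So it suffices to
compare the two cycles near a general point $p$ of $|D|$. In a small neighbourhood
$W\subseteq\RR^N$ of $p$, the cycle $D$ is a multiple $wA$ of such a subspace. Over
$W$ the cycle $\mu_M\cdot(wA\times M)$ lies on the diagonal by corollary
\ref{cor-models}, and near $(p,p)$ it agrees with $\mu_M\cdot(D\times U)$. Therefore
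$D\cdot U=T(wA)=wA=D$ near $p$.
\end{proof}

The plan for (d), to show that multiplication by $M$ is a scalar and to evaluate it
on $M$, is that of \cite[theorem 4.5]{FR13}. Starting from $\RR^N$ saves the use of
recession fans made there. The next argument is taken from
\cite[remark 1.23]{A12}:

\begin{corollary}\label{cor-independent}
Let $h$ be a sum of products of $\dim M$ Cartier divisors on $U\times U$ such that
$h\cdot(U\times U)=\triangle_U$. Then $h\cdot(C\times D)=\triangle_{C\cdot D}$ for
all cycles $C,D$ in $U$.
\end{corollary}
\begin{proof}
Proposition \ref{prop-rules} for the model $M\times M$ gives
$$h\cdot(C\times D)=h\cdot\big((U\times U)\cdot(C\times D)\big)
=\big(h\cdot(U\times U)\big)\cdot(C\times D)=\triangle_U\cdot(C\times D).$$
The right hand side does not depend on $h$, and $\mu_M$ is one possible choice of $h$.
\end{proof}

\begin{example}
Let $C$ be the line $\RR\cdot(1,1,0)$ in $L^3_2$. At the point
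$((s,s,0),(t,t,0))$ of $C\times C$ we have $\mu_1=\min\{0,\max\{s,t\}\}$ and
$\mu_2=\max\{s,t\}$. Thus $\mu_2\cdot(C\times C)=\triangle_C$ and
$$C\cdot C=\min\{0,s\}\cdot C=-1\cdot\{0\}.$$
This is the negative self-intersection found in \cite[example 3.10]{AR10}.
\end{example}

We close the section with two variations on the proof of theorem
\ref{thm-diagonal}. Neither is used later.

\begin{remark}\label{rem-fan}
The functions constructed in \cite[theorem 1.8]{A12} are linear on the cones of a
particular fan $F^n_n$. This can be achieved by our method as well. For
$i=0,\ldots,n$ put
$$u_i:=\alpha-x_i,\qquad v_i:=\beta-y_i,\qquad d_i:=\min\{u_i,v_i\},$$
where $\alpha:=\max\{x_0,\ldots,x_n\}$ and $\beta:=\max\{y_0,\ldots,y_n\}$. The fan
$F^n_n$ is $L^n_n\times L^n_n$ subdivided along the sets $\{u_i=v_i\}$, so
$\alpha,\beta$ and the $d_i$ are linear on its cones. Let $h$ be the part of degree
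$k$ of the formal power series
$$\frac{(1-d_0)\cdots(1-d_n)}{(1-\alpha)(1-\beta)}.$$
We claim that $h\cdot(L\times L)=\triangle_L$ for $L=L^n_k$. Off the diagonal we have
$u_i\neq v_i$ for some $i$, say $u_i>v_i$. On this open set $d_i-\beta$ is linear, so
we may cancel $1-d_i$ against $1-\beta$ and obtain
$$h\cdot(L\times L)=\sum_{J\not\ni i,\ |J|\leq k}(-1)^{|J|}
\Big(\prod_{j\in J}d_j\Big)\cdot\alpha^{k-|J|}\cdot(L\times L).$$
At a point of $\alpha^{k-|J|}\cdot(L\times L)=L^n_{|J|}\times L$ at most $|J|$ of the
numbers $u_0,\ldots,u_n$ are non-zero, and $u_i$ is one of them. So some $d_j$ with
$j\in J$ vanishes there, and every summand is zero by lemma \ref{lem-cover}. Now let
$p$ be in the relative interior of $\sigma_I$. On $|L\times L|$ near $(p,p)$ the
functions $\alpha,\beta$ are linear and $d_i=0$ for $i\notin I$. Hence $h$ acts as
$\prod_{i\in I}\max\{-u_i,-v_i\}$. As the $u_i$ with $i\in I$ are lattice
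coordinates on $\sigma_I$, the weight is one by (R5).
\end{remark}

\begin{remark}
The method also covers the fans of \cite[corollary 4.2]{FR13}. For a loopless matroid
of rank $r$ on $\{1,\ldots,n\}$, let $B$ be the fan of all $x\in\RR^n$ such that every
set $\{i:x_i\leq t\}$ is a flat. For $j=1,\ldots,r$ put
$$\lambda_j(x):=\min\big\{t:\rk\{i:x_i\leq t\}\geq j\big\}.$$
Every entry of a point $x\in|B|$ is one of the $\lambda_j(x)$, because a strict
inclusion of flats raises the rank. Intersections of flats are flats, so the
entrywise maximum $x\oplus y$ of $x,y\in|B|$ lies in $|B|$, as is well known. Hence
lemma \ref{lem-sort} holds for the $r$ rational functions $\lambda_j(x\oplus y)$. On
the cone given by a maximal chain of flats the $\lambda_j$ are lattice coordinates,
and $\lambda_j(x\oplus y)=\max\{\lambda_j(x),\lambda_j(y)\}$. So these functions cut
out $\triangle_B$ from $B\times B$, as in theorem \ref{thm-diagonal}. Up to sign
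conventions the $\lambda_j$ are the Chern roots of a tautological class of
\cite{BEST23}. For realizable matroids, tautological bundles are used in
\cite[appendix II]{BEST23} to compute the self-intersection of the diagonal.
\end{remark}

\section{Intersection products on smooth varieties}\label{sec-smooth}

Following \cite[section 2]{A12}, we now glue the products of section
\ref{sec-linear}.

\begin{definition}[Smooth tropical varieties]
A \emph{chart} of an abstract tropical variety $X$ is an open set $U\subseteq|X|$
together with an isomorphism onto an open subset of a model $M$. We write $\mu_U$
for the pull-back of $\mu_M$ to $U\times U$. The variety $X$ is \emph{smooth} if it
is covered by finitely many charts.
\end{definition}

\begin{remark}
In \cite[definition 2.1]{A12} the charts map to products of stars of the fans
$L^n_k$ at arbitrary points. These products are models. Indeed, let $p\in|L^n_k|$
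have $m$ non-maximal entries and let $p_l$ be a maximal one. The $m$ entries stay
non-maximal near $p$. So in the lattice coordinates $x_i-x_l$, $i\neq l$, the star
at $p$ is $\RR^m\times L^{n-m}_{k-m}=L^m_m\times L^{n-m}_{k-m}$.
\end{remark}

We obtain \cite[theorem 2.9]{A12}:

\begin{theorem}\label{thm-smooth}
Let $X$ be a smooth tropical variety. There is a unique intersection product
$$Z_a(X)\times Z_b(X)\longrightarrow Z_{a+b-\dim X}(X)$$
on the groups of subcycles of $X$ that is given by definition \ref{def-product} in
every chart. For subcycles $C,D,E$ and Cartier divisors $\varphi,\varphi_{i,j}$ on
$X$ it satisfies:
\begin{enumerate}
\item $C\cdot D$ is bilinear in $C$ and $D$, and $C\cdot D=D\cdot C$,
\item $(\varphi\cdot C)\cdot D=\varphi\cdot(C\cdot D)$,
\item $(C\cdot D)\cdot E=C\cdot(D\cdot E)$,
\item $X\cdot D=D$,
\item $|C\cdot D|\subseteq|C|\cap|D|$,
\item if $C=\sum_i\varphi_{i,1}\cdots\varphi_{i,l}\cdot X$, then
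  $C\cdot D=\sum_i\varphi_{i,1}\cdots\varphi_{i,l}\cdot D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U,U'$ be charts and $W=U\cap U'$. By corollary \ref{cor-models}, both $\mu_U$
and $\mu_{U'}$ cut out $\triangle_W$ from $W\times W$. By corollary
\ref{cor-independent} they define the same product on $W$. Hence the local products
glue to a cycle on $X$. Statements (a) to (e) can be checked in charts, where they
hold by definition \ref{def-product} and proposition \ref{prop-rules}. Statement (f)
follows from (a), (b) and (d).
\end{proof}

\section{Pull-backs along morphisms of smooth varieties}\label{sec-pullback}

As an application we recover the pull-back of \cite[section 3]{A12}. Its properties
follow in the same way as associativity did, by evaluating a product in two orders.

\begin{definition}[Pull-back]
Let $f:X\to Y$ be a morphism of smooth tropical varieties. For a subcycle $D$ of $X$
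let $\Gamma_f(D)$ be its image under $x\mapsto(x,f(x))$, and put
$\Gamma_f:=\Gamma_f(X)$. For a subcycle $C$ of $Y$, the product
$\Gamma_f\cdot(X\times C)$ on the smooth variety $X\times Y$ is supported on the graph
of $f$. So there is a unique subcycle $f^*C$ of $X$ with
$$\Gamma_f(f^*C)=\Gamma_f\cdot(X\times C).$$
\end{definition}

\begin{lemma}\label{lem-graph}
For every chart $V$ of $Y$ we have, on $f^{-1}(V)\times V$,
$$\mu_V(f(x),y)\cdot(D\times C)=\Gamma_f(D\cdot f^*C).$$
\end{lemma}
\begin{proof}
We work in $U\times V$ for a chart $U\subseteq f^{-1}(V)$ of $X$. In coordinates
$(x',x,y)$ consider the cycle
$$P:=\mu_U(x',x)\cdot\mu_V(f(x'),y)\cdot(U\times D\times C).$$
Applying $\mu_U$ first gives $\triangle_D\times C$. So $P$ lies in $\{x'=x\}$, and
forgetting $x'$ turns it into the left hand side of the claim. If we identify the
first factor with $\Gamma_f$, then $P$ is the cycle that defines
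$\Gamma_f\cdot(D\times C)$ in the chart $U\times V$. This proves the claim for $D=U$.
For arbitrary $D$ we apply $\mu_V$ first. By the case just proved this gives a copy
of $f^*C\times D$ in $\{y=f(x')\}$. Applying $\mu_U$ and forgetting $x'$ now yields
the right hand side.
\end{proof}

\begin{theorem}
Let $f:X\to Y$ and $g:Y\to Z$ be morphisms of smooth tropical varieties. Let $D$ be a
subcycle of $X$, let $C,C'$ be subcycles of $Y$, let $E$ be a subcycle of $Z$ and let
$\varphi$ be a Cartier divisor on $Y$. Then:
\begin{enumerate}
\item $f^*Y=X$,
\item $\id_Y^*C=C$,
\item $f^*(\varphi\cdot C)=f^*\varphi\cdot f^*C$,
\item $f_*D\cdot C=f_*(D\cdot f^*C)$,
\item $(g\circ f)^*E=f^*g^*E$,
\item $f^*(C\cdot C')=f^*C\cdot f^*C'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (a) and (c) follow from (R3) and theorem \ref{thm-smooth} (d) and (b) on
$X\times Y$. Lemma \ref{lem-graph} with $f=\id_Y$ and $D=Y$ gives
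$\id_Y^*C=Y\cdot C=C$, which is (b).

(d): Push the equation of lemma \ref{lem-graph} forward along $f\times\id$. On
$V\times V$ the left hand side becomes
$\mu_V\cdot(f_*D\times C)=\triangle_{f_*D\cdot C}$ by (R4), and the right hand side
becomes $\triangle_{f_*(D\cdot f^*C)}$.

(e): Choose charts $U,V,W$ of $X,Y,Z$ with $f(U)\subseteq V$ and $g(V)\subseteq W$.
We evaluate
$$\mu_V(f(x),y)\cdot\mu_W(g(y),z)\cdot(U\times V\times E)$$
by lemma \ref{lem-graph}. Starting with $\mu_V$ we get $\Gamma_f\times E$ and then the
image of $(g\circ f)^*E$ under $x\mapsto(x,f(x),g(f(x)))$. Starting with $\mu_W$ we
get $U\times\Gamma_g(g^*E)$ and then the image of $f^*g^*E$.

(f): In the same way we evaluate
$$\mu_V(f(x),y)\cdot\mu_V(y,z)\cdot(U\times C\times C').$$
Starting with $\mu_V(f(x),y)$ we get $\Gamma_f(f^*C)\times C'$ and then the image of
$f^*C\cdot f^*C'$ under $x\mapsto(x,f(x),f(x))$. Starting with $\mu_V(y,z)$ we get
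$U\times\triangle_{C\cdot C'}$ and then the image of $f^*(C\cdot C')$.
\end{proof}

\end{document}
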